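\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{mainthm}{Theorem}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\Lip}{Lip}

\title[A Curvature Estimate for Two-Valued Graphs]{A Curvature Estimate Near Transverse Singularities of Minimal Two-Valued Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

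\begin{document}

\begin{abstract}
We give a short proof of Becker-Kahn's $\eps$-regularity theorems for minimal two-valued Lipschitz graphs close to a pair of planes or to a union of four half-planes, in every dimension and codimension. All three theorems follow from one pointwise bound for second derivatives in terms of the distance to the set where the two values coincide. The bound is proved by blowing up at a point where it is worst and applying a Liouville theorem. The proof needs no $L^2$ non-concentration estimates, no induction on the dimension of the axis of a comparison cone and no regularity theory for blow-ups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

A stationary integral varifold is smooth wherever it is close to a plane of multiplicity one \cite{All}. Closeness to a pair of planes says much less: Scherk's surfaces and the complex curves $\{zw=\eps\}$ approximate pairs of planes without having any singularities. Becker-Kahn \cite{BK} showed that the picture is rigid if the varifold is the graph of a two-valued Lipschitz function. His results are an ingredient in the current description of the singular set of such graphs \cite{BKMW,KMW}; see also \cite{HS}. Informally, they say the following about an $n$-dimensional minimal two-valued graph.

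\medskip
\noindent\textbf{Theorem 1.} \emph{Near two planes whose intersection has dimension at most $n-2$, the graph is a union of two smooth minimal submanifolds.}

\medskip
\noindent\textbf{Theorem 2.} \emph{Near two planes whose intersection has dimension $n-1$, its tangent cones are unique and its singular set lies in a $C^{1,\alpha}$ submanifold of dimension $n-1$.}

\medskip
\noindent\textbf{Theorem 3.} \emph{Near four half-planes that do not form two planes, it consists of four smooth minimal submanifolds with a common $C^{1,\alpha}$ boundary.}
\medskip

The proof in \cite{BK} iterates an improvement of $L^2$ excess, following Simon \cite{Sim93} and Wickramasekera \cite{Wic}. It is long because the points of density two need not fill out the axis of the cone, and because nearby cones may have smaller axes. The $L^2$ estimates require an induction on the dimension of the axis and a nested Whitney decomposition. The blow-ups then need a regularity theory of their own, with a second induction. The later work \cite{BKMW}, which covers more general varifolds as well as planes of multiplicity two, also proceeds by excess decay.

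We instead prove directly that the two-valued function $f$ satisfies
\[
|D^2f(x)|\le c\,\cQ\,\dist(x,K)^{\alpha-1},
\]
where $K$ is the set on which its values coincide and $\cQ$ is its initial excess. Three things make this short. First, we blow up at a point where the inequality is worst. This choice controls the curvature at the other points and scales, so nothing can concentrate at the axis. Second, we let $\alpha$ tend to zero along the contradicting sequence. The blow-up is then Lipschitz up to a logarithm at every scale, which forces its frequency to be identically one. Third, $D^2f$ does not see affine functions, so no comparison cone has to be updated from scale to scale.

We do not know in advance that $f$ resembles the cone at small scales. The estimate is therefore proved above a cut-off scale $\tau$, with an error term, and a second blow-up shows that $\tau$ can be taken to be zero. Along the way we also recover the remaining theorem of \cite{BK}.

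\medskip
\noindent\textbf{Theorem 4.} \emph{A tangent cone with an $(n-2)$-dimensional spine is a pair of planes.}
\medskip

Several of the ideas have earlier sources. Deducing an estimate from a Liouville theorem at a worst point is the method of Simon \cite{Sim97} and White \cite{Whi}. Schulze and White \cite{SchW} used it for triple junctions that are already known to be smooth. The boundary conditions \ref{B2} and \ref{B3} below, and the use of test fields that are constant across the axis, come from \cite{Sim93}. The frequency function is Almgren's \cite{Alm}; for its use with stationary two-valued functions see \cite{SW,HS}. The choice of point in Section 7.1 is a case of Ekeland's principle \cite{Eke}. Lemma \ref{cones} and the splitting of the graph away from $K$ follow \cite{BK}, and Lemma \ref{first}(ii) takes the place of Lemma 2.3 of that paper. No result of \cite{BK} is assumed.

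\section{Notation and Main Theorems}

\subsection{Minimal Two-Valued Graphs}
We write $B_r(X)$ for balls in $\RR^{n+k}$ and $B^n_r(x)$ for balls in $\RR^n$, omitting the centre when it is the origin. The projection $\RR^n\times\RR^k\to\RR^n$ is $\pi$. The distance between unordered pairs of points of $\RR^k$ is
\[
\cG(a,b)=\min\{|a_1-b_1|+|a_2-b_2|,\ |a_1-b_2|+|a_2-b_1|\}.
\]
A Lipschitz two-valued function $f=\{f_1,f_2\}$ has a \emph{coincidence set} $K_f=\{f_1=f_2\}$. Its graph, counted twice over $K_f$, is an integral varifold $V_f$. We call $f$ \emph{minimal} if $V_f$ is stationary. The class $\cV_L$ consists of the $V_f$ with $f$ minimal on $B^n_2$ and $\Lip f\le L$. For $z\in K_f$ we regard $f(z)$ as a point of $\RR^k$ and put
\[
f_{z,r}(x)=r^{-1}\bigl(f(z+rx)-f(z)\bigr).
\]

On a simply connected open set that misses $K_f$, a minimal $f$ splits into two single-valued functions, its \emph{sheets}. Their graphs are disjoint, so each is stationary. We call $f$ smooth where its sheets are, and $|D^2f|$ is then the larger of the norms of their Hessians. A smooth sheet $u$ satisfies
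\begin{equation}\label{mss}
\textstyle\sum_{b,c}G^{bc}(Du)\,D_{bc}u=0,\qquad G_{bc}(Du)=\delta_{bc}+D_bu\cdot D_cu .
\end{equation}

\subsection{Cones}
Planes and half-planes are $n$-dimensional, and cones have their vertex at the origin. Let $\cP_{\le n-2}$ and $\cP_{n-1}$ be the classes of sums of two planes whose intersection has dimension at most $n-2$ and exactly $n-1$, respectively. Let $\cC_{n-1}\supset\cP_{n-1}$ be the class of sums of four distinct half-planes with a common boundary, and let $\cC=\cP_{\le n-2}\cup\cC_{n-1}$. The intersection, or common boundary, is the \emph{axis} $A(\bC)$. The \emph{spine} of a stationary cone is the subspace of translations that preserve it. For $V\in\cV_L$ and $\bC\in\cC$ put
\begin{align*}
\cQ_V(\bC)^2={}&\int_{B_2^n\times\RR^k}\dist^2(X,\spt\|\bC\|)\,d\|V\|\\
&+\int_{(B_2^n\times\RR^k)\cap\{\dist(\cdot,A(\bC))\ge1/8\}}\dist^2(X,\spt\|V\|)\,d\|\bC\|.
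\end{align*}

\subsection{Main Results}
Fix $L>0$ and $\bC^{(0)}\in\cC$, and let $A=A(\bC^{(0)})$. There are constants $\eps,\alpha\in(0,1)$ and $c$, depending only on $n,k,\bC^{(0)},L$, such that Theorems 1--3 hold for every $V\in\cV_L$ with $\cQ:=\cQ_V(\bC^{(0)})<\eps$. The theorems share two conclusions.
\begin{enumerate}[label=(\alph*)]
\item There is $\varphi:A\cap B_{1/2}\to A^\perp$ with $\|\varphi\|_{C^{1,\alpha}}\le c\cQ$ and $\sing V\cap B_{1/2}\subset\gr\varphi$.
\item At each $Z\in\sing V\cap B_{1/2}$ there is a unique tangent cone $\bC_Z$. It belongs to $\cC$, and for $0<r<1/8$,
\[
r^{-n-2}\int_{B^n_r(\pi Z)\times\RR^k}\dist^2(X,Z+\spt\|\bC_Z\|)\,d\|V\|\le c\,r^{2\alpha}\cQ^2 .
\]
\end{enumerate}

\begin{mainthm}
If $\bC^{(0)}\in\cP_{\le n-2}$, then \emph{(a)} and \emph{(b)} hold with $\bC_Z\in\cP_{\le n-2}$. In $B_{1/2}$ we have $V=|M_1|+|M_2|$ and $\sing V=M_1\cap M_2$, where $M_1,M_2$ are smooth embedded minimal submanifolds.
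\end{mainthm}

\begin{mainthm}
If $\bC^{(0)}\in\cP_{n-1}$, then \emph{(a)} and \emph{(b)} hold.
\end{mainthm}

\begin{mainthm}
If $\bC^{(0)}\in\cC_{n-1}\setminus\cP_{n-1}$, then \emph{(a)} and \emph{(b)} hold with $\bC_Z\in\cC_{n-1}\setminus\cP_{n-1}$. In $B_{1/2}$ we have $V=\sum_{a=1}^4|M_a|$ and $\sing V=\gr\varphi=\bigcap_a\overline{M_a}$. Here the $M_a$ are smooth embedded minimal submanifolds, and each $\overline{M_a}$ is a $C^{1,\alpha}$ manifold with boundary $\gr\varphi$.
\end{mainthm}

\begin{mainthm}
If a tangent cone to a minimal two-valued graph has a spine of dimension $n-2$, then it is a pair of planes whose axis is that spine.
\end{mainthm}

Unless we say otherwise, $c$ denotes a positive constant depending only on $n,k,\bC^{(0)},L$, and all minimal functions have Lipschitz constant at most $L$.

\subsection{Standard Results}
We use the monotonicity formula and its usual consequences for densities and tangent cones \cite{GMT}, elementary facts about harmonic functions, and the following.
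\begin{itemize}
\item \emph{Allard's theorems} \cite{All}. Stationary integral varifolds with locally bounded mass subconverge to a stationary integral varifold. Where the limit is a plane of multiplicity one, the convergence is smooth.
\item \emph{Interior estimates} \cite[Theorems 6.2 and 9.20]{GT}. Solutions of a uniformly elliptic equation $\sum a^{bc}D_{bc}\phi=0$ with Lipschitz coefficients satisfy $\|\phi\|_{C^{2,1/2}(B^n_{1/2})}\le c_p\|\phi\|_{L^p(B^n_1)}$ for every $p>0$.
\item \emph{Whitney extension} \cite[Chapter VI, Theorem 4]{Ste}. A $C^{1,\alpha}$ function on the closure of a bounded Lipschitz domain extends to $\RR^n$ with comparable norm.
\end{itemize}

\section{The Coincidence Set and Its Gaps}

\subsection{Compactness and Density}

\begin{lemma}\label{compact}
If minimal functions $f_j$ converge locally uniformly to $f$, then $V_{f_j}\to V_f$. In particular $f$ is minimal. The same holds for single-valued functions.
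\end{lemma}

\begin{proof}
Any subsequential limit $V$ of the $V_{f_j}$ is stationary, integral and supported in $\gr f$. Let $J(T)$ be the Jacobian of $\pi$ on the plane $T$. For $\phi\in C_c$ the area formula gives
\[
\int\phi(X)J(T)\,dV_{f_j}(X,T)=\int\sum_{y\in f_j(x)}\phi(x,y)\,dx,
\]
with values counted with multiplicity. In the limit, $\int\phi J\,dV=\int\phi J\,dV_f$. Since $J>0$ on the tangent planes of $\gr f$, the multiplicities of $V$ and $V_f$ agree.
\end{proof}

\begin{lemma}\label{cones}
\emph{(i)} Let $g$ be minimal and homogeneous of degree one, and suppose that the spine of $V_g$ has dimension at least $n-2$. Then $V_g$ is a sum of two planes or of four half-planes with a common boundary, repetitions being allowed.

\emph{(ii)} If $f$ is minimal, then $V_f$ has density at least $2$ at each point over $K_f$.
\end{lemma}

\begin{proof}
(i) This is clear if $n=1$. Otherwise let $S$ be an $(n-2)$-dimensional subspace of the spine, so that $\pi S\subset K_g$. Locally each sheet is the product of $S$ with the cone over a simple Lipschitz arc in a sphere. Stationarity makes the arc a geodesic. Hence $g$ is a pair of linear maps $\{\ell,\ell'\}$ on each component $U$ of $\RR^n\setminus K_g$. For the same reason it is a doubled linear map on each component of the interior of $K_g$.

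If $K_g=\pi S$ we are done. If not, each $U$ is a wedge on whose faces $\ell=\ell'$, while $\ell\ne\ell'$ throughout $U$. So $U$ is a half-space. Thus $K_g$ is a hyperplane, a closed half-space or $\RR^n$, and (i) follows.

(ii) By Lemma \ref{compact}, a tangent cone at such a point is $V_g$ with $g$ minimal and homogeneous. Let $S$ be its spine. If $K_g\ne\pi S$, pass to a tangent cone at a point over $K_g\setminus\pi S$. This enlarges the spine and does not increase the density. We may therefore assume $K_g=\pi S$. If $\dim S\ge n-2$, the density is $2$ by (i). Otherwise $\RR^n\setminus\pi S$ is simply connected, so $g$ has two global sheets. They are stationary away from $S$, hence everywhere by a cut-off argument, and each has density at least $1$.
\end{proof}

\subsection{The Model Cone}
Theorems 1--3 are vacuous unless some sequence in $\cV_L$ has $\cQ_{V_{f_j}}(\bC^{(0)})\to0$, so we assume that there is one.

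\begin{lemma}\label{model}
We have $\bC^{(0)}=V_\psi$ for a homogeneous minimal function $\psi$, and every such sequence $f_j$ converges uniformly to $\psi$ on $B^n_2$.
\end{lemma}

\begin{proof}
The second integral in $\cQ$ is finite, so no plane or half-plane of $\bC^{(0)}$ contains a vertical ray. The first integral then shows that the $f_j$ are bounded. Let $f$ be a subsequential limit. Its graph lies in $\spt\|\bC^{(0)}\|$ and contains all points of that set over $B_2^n$ at distance more than $1/8$ from $A$. Over a component of $B^n_2\setminus\pi A$, the pieces of $\bC^{(0)}$ are disjoint graphs, and each carries a constant, positive number of values of $f$. Counting shows that this number is one.
\end{proof}

Choose coordinates $x=(x_1,x')$ on $\RR^n$ so that $K_\psi=\pi A$ lies in $H=\{x_1=0\}$. There are linear maps $p_1,\dots,p_4$ such that
\[
\psi=\{p_1,p_2\}\ \text{ on }\{x_1\ge0\},\qquad \psi=\{p_3,p_4\}\ \text{ on }\{x_1\le0\}.
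\]
If $\bC^{(0)}$ is a pair of planes, we call $\psi$ \emph{planar} and take $p_3=p_1$ and $p_4=p_2$. In every case,
\begin{equation}\label{sep}
\text{the two values of $\psi(x)$ are at least } c^{-1}\dist(x,\pi A)\ge c^{-1}|x_1|\text{ apart.}
\end{equation}

\begin{lemma}\label{gap}
For each $\gamma>0$ there is $\delta>0$ with the following property. Let $f$ be minimal on $B^n_1$ with $K_f=\emptyset$. Suppose that $\cG(f,b+\psi(\cdot-z))\le\delta$ for some $b\in\RR^k$ and $|z|\le10$. Then on $B^n_{1/2}$ the function $f$ is smooth, $|D^2f|\le\gamma$, and the slopes of its sheets are within $\gamma$ of $(Dp_1,Dp_2)$ or of $(Dp_3,Dp_4)$.
\end{lemma}

\begin{proof}
Take a sequence with $b=0$ and $\delta\to0$. The sheets subconverge to stationary graphs whose union is a translate of $\psi$. By \eqref{sep}, each limit is affine on either side of a hyperplane. A stationary graph cannot have a crease, so each limit is affine. Now apply Lemma \ref{compact} and Allard's theorem to each sheet.
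\end{proof}

\section{The Curvature Estimate}

For $z\in K_f$ put $\Delta_f(z,r)=\sup_{B^n_1}\cG(f_{z,r},\psi)$. Let $\delta>0$ and $\tau\ge0$.

\medskip
\noindent\textbf{Hypotheses A$(\delta,\tau)$.} The function $f$ is minimal on $B_2^n$, and
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\cG(f,\psi)\le2\delta$ on $B^n_2$;
\item\label{A2} $\Delta_f(z,r)\le\delta$ whenever $z\in K_f\cap B^n_{3/2}$ and $\tau<r\le1/4$.
\end{enumerate}
We write
\[
\rho(x)=\min\{\dist(x,K_f),1/8\},\qquad E^2=\int_{B^n_2\times\RR^k}\dist^2(X,\spt\|\bC^{(0)}\|)\,d\|V_f\|.
\]

\begin{theorem}\label{curv}
There are $\delta_0,\alpha\in(0,1)$ and $c$ such that, if $\tau>0$ and $f$ satisfies Hypotheses \emph{A}$(\delta_0,\tau)$, then $f$ is smooth on $B^n_1\cap\{\rho>\tau\}$ and on that set
\begin{equation}\label{main}
\rho\,|D^2f|\le c\bigl(E\rho^\alpha+(\tau/\rho)^\alpha\bigr).
\end{equation}
\end{theorem}

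The proof is completed in Section 6. We first record what follows from interior estimates alone.

\begin{lemma}\label{first}
For each small $\gamma>0$ there is $\delta>0$ such that Hypotheses \emph{A}$(\delta,\tau)$ imply the following.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $f$ is smooth on $B^n_{5/4}\cap\{\rho>\tau\}$, and $\rho|D^2f|\le\gamma$ there.
\item On the same set, $\rho|D^2f|\le cE\rho^{-n/2-1}$.
\item There is $s:\RR^{n-1}\to\RR$ with $|s(0)|+\Lip s\le\gamma$ such that $|z_1-s(z')|\le\tau$ for all $z\in K_f\cap B^n_{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Lemma \ref{gap} in $B^n_{\rho(x)}(x)$. If $\rho(x)=1/8$, its hypothesis comes from \ref{A1}. Otherwise it comes from \ref{A2} at a nearest point of $K_f$, with radius $2\rho(x)$.

(ii) Dilate about the origin so that $\rho(x)=1$. This replaces $E$ by $E\rho^{-n/2-1}$. Let $u$ be a sheet on $B=B^n_{1/2}(x)$, with slope within $\gamma$ of $Dp_a$. Put $\phi=u-p_a$ and $d=\min_b|u-p_b|$. Then $\|d\|_{L^2(B)}\le cE$, and
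\[
\min\{|\phi|,1\}\le d\,\Bigl(1+\sum_{p_b\ne p_a}|u-p_b|^{-1}\Bigr).
\]
If $p_b\ne p_a$, some component of $u-p_b$ has derivative at least $c^{-1}$ in a fixed direction. Hence $\int_B|u-p_b|^{-2/3}\le c$, and H\"older's inequality gives
\[
\|\min\{|\phi|,1\}\|_{L^{1/2}(B)}\le cE .
\]
Suppose $|\phi|\le1$ on $B$. Since $\sum G^{bc}(Du)D_{bc}\phi=0$, the interior estimate with $p=1/2$ gives $|D^2u(x)|\le cE$. Otherwise $|\phi|\ge1/2$ on $B$, because $|D\phi|\le\gamma$. Then $E\ge c^{-1}$, and (i) suffices.

(iii) Let $z,\bar z\in K_f\cap B^n_{3/2}$ and $r=\max\{|z-\bar z|,\tau\}$. By \eqref{sep} we have $|z_1-\bar z_1|\le c\delta r$, using \ref{A2} if $r<1/4$ and \ref{A1} otherwise. For small $\delta$ it follows that $|z_1-\bar z_1|\le\frac\gamma4|z'-\bar z'|+\tau$. Also $|z_1|\le c\delta$. Take $s(y)=\inf_z\bigl(z_1+\frac\gamma4|y-z'|\bigr)$, or $s=0$ if there is no such $z$.
\end{proof}

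\section{Blow-Ups}

Let $f_j$ be minimal functions on domains that exhaust $\RR^n$, with $0\in K_j:=K_{f_j}$ and $f_j(0)=0$. Let $\eta_j$ and $\alpha_j$ be positive numbers tending to zero. Put $\tau_j=\eta_j^3$ and $d_j=\dist(\cdot,K_j)$.

\medskip
\noindent\textbf{Hypotheses $\dagger$.} The following hold on each bounded set for large $j$.
\begin{enumerate}[label=(\arabic*$\dagger$)]
\item\label{d1} $f_j\to\psi$ uniformly.
\item\label{d2} $|z_1-s_j(z')|\le\tau_j$ for $z\in K_j$, where $|s_j(0)|+\Lip s_j\to0$.
\item\label{d3} $f_j$ is smooth on $\{d_j>\tau_j\}$, and there
\[
d_j|D^2f_j|\le c_0\,\eta_j\max\{d_j,d_j^{-1}\}^{\alpha_j},
\]
with $c_0$ independent of $j$ and of the bounded set.
\end{enumerate}

\begin{proposition}\label{rigid}
Under Hypotheses $\dagger$, if $x_j$ is bounded and $d_j(x_j)=1$, then $\eta_j^{-1}|D^2f_j(x_j)|\to0$.
\end{proposition}

The proof occupies this section and the next. We pass to subsequences freely. Estimates involving $j$ are made on a fixed bounded set for large $j$, and their constants may depend on that set. We may assume that $d_j\to\dist(\cdot,K)$ locally uniformly, where $K$ is closed and $0\in K\subset\pi A\subset H$. We say that there is a \emph{gap} if $K\ne H$.

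\subsection{Constructing the Blow-Up}
Let
\[
h_j(x)=|x_1-s_j(x')|,\qquad \Omega_j^\pm=\{\pm(x_1-s_j(x'))>4\tau_j\}.
\]
By \ref{d2}, $d_j\ge h_j/2>\tau_j$ on $\Omega_j^\pm$. So $f_j$ has smooth sheets $u_{1,j},u_{2,j}$ on $\Omega_j^+$ and $u_{3,j},u_{4,j}$ on $\Omega_j^-$, numbered so that $u_{a,j}\to p_a$. Let $\ell_{a,j}$ be the affine Taylor polynomial of $u_{a,j}$ at $\pm e_1$. By \ref{d3}, $|D^2u_{a,j}|\le c\eta_jh_j^{-11/10}$. Integrating along lines parallel to $e_1$ gives
\begin{equation}\label{bounds}
|u_{a,j}-\ell_{a,j}|\le c\eta_j,\qquad |D(u_{a,j}-\ell_{a,j})|\le c\eta_jh_j^{-1/10}.
\end{equation}
These bounds survive if the coefficients of $\ell_{a,j}$ are changed by $O(\eta_j)$. We shall make two such changes.

By \eqref{mss} and interior estimates, $\eta_j^{-1}(u_{a,j}-\ell_{a,j})\to v_a$ in $C^2_{loc}(\{\pm x_1>0\})$. The components of $v_a$ are harmonic for the flat metric induced by $\gr p_a$. Because $\alpha_j\to0$, \ref{d3} gives $|D^2v_a|\le c_0/|x_1|$ on the whole half-space. Hence
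\begin{equation}\label{loggrad}
|Dv_a(x)|\le c\bigl(1+\bigl|\log|x_1|\bigr|+\log(1+|x|)\bigr).
\end{equation}
So $v_a$ extends continuously to $H$. For $z\in H$ and all $x$ in the half-space,
\begin{equation}\label{loglip}
|v_a(x)-v_a(z)|\le c\,r(1+|\log r|),\qquad r=|x-z|,
\end{equation}
with $c$ locally bounded in $z$. To see this, join $z$ to $x$ by a path that rises to height $r$, runs parallel to $H$ and then descends.

If $z_j\in K_j$, then $f_j(z_j)=u_{a,j}(z_j\pm6\tau_je_1)+O(\tau_j)$. The gradient bound in \eqref{bounds} is integrable in $x_1$, so
\begin{equation}\label{trace}
\eta_j^{-1}\bigl(f_j(z_j)-\ell_{a,j}(z_j)\bigr)\to v_a(z)\qquad\text{whenever }K_j\ni z_j\to z .
\end{equation}

Suppose that there is a gap. Near any point of $H\setminus K$, the function $f_j$ has two smooth sheets with Hessians of size $O(\eta_j)$. Therefore $\psi$ is planar, and $u_{1,j}$ and $u_{2,j}$ continue across $H$ as $u_{3,j}$ and $u_{4,j}$. Moreover $\ell_{1,j}-\ell_{3,j}$ and $\ell_{2,j}-\ell_{4,j}$ are $O(\eta_j)$. In this case we redefine
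\begin{equation}\label{same}
\ell_{3,j}=\ell_{1,j},\qquad \ell_{4,j}=\ell_{2,j}.
\end{equation}
Then $v_1$ and $v_3$ form one harmonic function on $\RR^n\setminus K$, as do $v_2$ and $v_4$. The $C^2$ convergence also holds across $H\setminus K$.

\emph{Proposition \ref{rigid} therefore follows once we show that each $v_a$ is affine.}

If $K$ does not span $H$, this is immediate. There is a gap, and $K$ lies in a subspace of codimension two, which is removable for locally bounded harmonic functions. We obtain two entire harmonic functions, of subquadratic growth by \eqref{loglip}. From now on we assume that $K$ spans $H$. In particular $\bC^{(0)}\in\cC_{n-1}$.

\subsection{Boundary Conditions}
Choose $n-1$ points of $K_j$ converging to a basis of $H$. The points of $\gr f_j$ above them span a subspace $A_j$, and $A_j\to A$. By \eqref{trace}, a change of size $O(\eta_j)$ makes each $\ell_{a,j}$ linear with $A_j\subset\gr\ell_{a,j}$. This can be done preserving \eqref{same} if there is a gap. Write
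\[
\gr\ell_{a,j}=\{t\omega_{a,j}+y:\ t\in\RR,\ y\in A_j\},
\]
where $\omega_{a,j}$ is a unit vector orthogonal to $A_j$. Choose its sign so that it converges to the vector $\omega_a$ pointing into the $a$-th half-plane of $\bC^{(0)}$. If there is a gap, then $\omega_{3,j}=-\omega_{1,j}$ and $\omega_{4,j}=-\omega_{2,j}$. Identify $A_j$ and $A$ with $\RR^{n-1}$ by means of convergent orthonormal bases. This gives coordinates $(t,y)$ on all of these planes.

Let $\perp_a$ denote projection onto the orthogonal complement of $\gr p_a$. On $\RR^n_+=\{t>0\}$ define
\[
w_a(t,y)=\bigl(0,v_a(\pi(t\omega_a+y))\bigr)^{\perp_a},\qquad w=(w_1,\dots,w_4).
\]
The map $v\mapsto(0,v)^{\perp_a}$ is injective, so it suffices to show that $w$ is affine. The function $w$ is harmonic and satisfies the analogues of \eqref{loggrad} and \eqref{loglip}. We identify $K$ with the corresponding subset of $\{t=0\}$. Put
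\[
W=\{(\xi^{\perp_1},\dots,\xi^{\perp_4}):\xi\in A^\perp\},\qquad S_{bc}(w)=D_bw\cdot D_cw-\tfrac12|Dw|^2\delta_{bc}.
\]

\begin{lemma}\label{bc}
The blow-up has the following properties.
\begin{enumerate}[label=\emph{(B\arabic*)},ref=(B\arabic*)]
\item\label{B1} On $\{t=0\}\setminus K$ it is smooth, with $w_1=w_3$, $w_2=w_4$ and $D_t(w_1+w_3)=D_t(w_2+w_4)=0$.
\item\label{B2} On $K$ it takes values in $W$.
\item\label{B3} $\sum_aw_a$ is affine. If there is a gap, it is independent of $t$.
\item\label{B4} If there is a gap, then $\int_{\RR^n_+}\sum_{b,c}S_{bc}(w)D_bY^c=0$ for every compactly supported Lipschitz vector field $Y$ on $\overline{\RR^n_+}$ that is tangent to $\{t=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property \ref{B1} restates the gluing that follows \eqref{same}.

For \ref{B2}, let $K_j\ni z_j\to z$ and $Z_j=(z_j,f_j(z_j))$. By \eqref{trace}, the component of $\eta_j^{-1}Z_j$ normal to $\gr\ell_{a,j}$ converges to $w_a(z)$. The first two of these planes meet along $A_j$ at an angle bounded away from zero. So the component of $\eta_j^{-1}Z_j$ normal to $A_j$ is bounded, and its limit $\xi$ satisfies $w_a(z)=\xi^{\perp_a}$ for all $a$.

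The last two properties come from the first variation.

\smallskip\noindent\textbf{Step 1.} \emph{Normal graphs.}
By \eqref{bounds}, $u_{a,j}-\ell_{a,j}$ has Lipschitz constant $O(\eta_j^{7/10})$ on $\Omega_j^\pm$. The $a$-th sheet is therefore the normal graph of a function $g_{a,j}$ over a region $U_{a,j}=\{t>\sigma_{a,j}(y)\}$ of $\gr\ell_{a,j}$, where $\sigma_{a,j}\to0$ in the Lipschitz norm. We have
\begin{equation}\label{L4}
\eta_j^{-1}g_{a,j}\to w_a\ \text{ in }C^1_{loc}(\RR^n_+),\qquad \int_{U_{a,j}}|Dg_{a,j}|^4\le c\eta_j^4 ,
\end{equation}
the second statement by \eqref{bounds}. Hence $\eta_j^{-1}Dg_{a,j}$, extended by zero, converges to $Dw_a$ in $L^2$. The rest of $V_{f_j}$ lies over a strip of width $8\tau_j$. It has mass $O(\eta_j^3)$, and its distance from $A_j$ tends to zero uniformly.

If there is a gap, we claim that
\begin{equation}\label{edges}
\sigma_{1,j}+\sigma_{3,j}=O(\eta_j^3),\qquad \sigma_{2,j}+\sigma_{4,j}=O(\eta_j^3).
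\end{equation}
Consider a segment parallel to $e_1$ that crosses the strip. If it comes within $\tau_j$ of $K_j$, all values of $f_j$ on it are within $O(\tau_j)$ of one another. If not, $f_j$ is smooth along it, and by \ref{d3} the slopes change by $O(\eta_j^{7/10})$. Then $u_{1,j}$ continues as $u_{3,j}$, and $u_{2,j}$ as $u_{4,j}$. In both cases the edges of sheets $1$ and $3$ are within $O(\tau_j)$ of each other, as are those of sheets $2$ and $4$. Paired sheets lie over the same plane, with opposite coordinates $t$. This proves \eqref{edges}.

\smallskip\noindent\textbf{Step 2.} \emph{The test field.}
Let $e$ be a unit vector, and let $\zeta\in C_c^\infty(\RR^n)$ be independent of $t$ for small $|t|$. We test stationarity with a field that equals $\zeta(0,y)e$ in a fixed small neighbourhood of $A_j$ and equals $\zeta(t,y)e$ near the $a$-th sheet. Here $(t,y)$ are the coordinates of the projection to $\gr\ell_{a,j}$. These prescriptions are compatible, since the sheets are separated away from $A_j$.

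The strip contributes $O(\eta_j^3)$ to the first variation. Write $g=g_{a,j}$ and $G=G(Dg)$, and let $\mathbf e_c$ be the coordinate vectors of the plane. The $a$-th sheet contributes
\[
\int_{U_{a,j}}\sum_{b,c}\sqrt{\det G}\,G^{bc}\,D_b\zeta\;e\cdot(\mathbf e_c+D_cg),
\]
where $\sqrt{\det G}\,G^{bc}=\delta_{bc}-S_{bc}(g)+O(|Dg|^4)$.

\smallskip\noindent\textbf{Step 3.} \emph{Directions normal to the axis.}
Let $e$ range over $A_j^\perp$. Since $\int_{U_{a,j}}D_t\zeta=-\int\zeta(0,y)\,dy$, we obtain
\[
\sum_a\int_{U_{a,j}}\sum_bD_b\zeta\,D_bg_{a,j}=\Bigl(\sum_a\omega_{a,j}\Bigr)\int\zeta(0,y)\,dy+O(\eta_j^2).
\]
By \eqref{L4}, $\eta_j^{-1}\sum_a\omega_{a,j}$ converges to some vector $\beta$, and $\beta=0$ if there is a gap. In the limit,
\[
\int_{\RR^n_+}\sum_bD_b\zeta\,D_b\Bigl(\sum_aw_a+t\beta\Bigr)=0 .
\]
Since $Dw\in L^2_{loc}(\overline{\RR^n_+})$, this extends by approximation to all compactly supported Lipschitz $\zeta$. So the even reflection of $\sum_aw_a+t\beta$ is an entire harmonic function. It has subquadratic growth, so it is affine and independent of $t$. This is \ref{B3}.

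\smallskip\noindent\textbf{Step 4.} \emph{Directions along the axis.}
Suppose that there is a gap, and let $e=\mathbf e_q$ be a basis vector of $A_j$. Then $e\cdot D_cg=0$, and we obtain
\begin{align*}
\sum_a\int_{U_{a,j}}\sum_bS_{bq}(g_{a,j})D_b\zeta&=\sum_a\int_{U_{a,j}}D_q\zeta+O(\eta_j^3)\\
&=-\int\Bigl(\sum_a\sigma_{a,j}\Bigr)D_q\zeta(0,y)\,dy+O(\eta_j^3).
\end{align*}
By \eqref{edges} the right side is $O(\eta_j^3)$. Dividing by $\eta_j^2$ and approximating as before gives \ref{B4} for the tangential components of $Y$. The $t$-component of $Y$ vanishes on $\{t=0\}$, and $S(w)$ is divergence free in $\RR^n_+$ because $w$ is harmonic. A cut-off in $t$ therefore disposes of that component.
\end{proof}

\section{Rigidity of Blow-Ups}

We now show that $w$ is affine, which finishes the proof of Proposition \ref{rigid}.

Let $w^W$ be the orthogonal projection of $w$ onto $W$. The inner product of $w$ with $(\xi^{\perp_a})_a$ is $\xi\cdot\sum_aw_a$. So $w^W$ depends linearly on $\sum_aw_a$, and it is affine by \ref{B3}. The remainder $\hat w=w-w^W$ is harmonic and vanishes on $K$ by \ref{B2}. If there is no gap, the odd reflection of $\hat w$ is an entire harmonic function of subquadratic growth, and we are done.

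Suppose that there is a gap and that $\hat w\not\equiv0$. The function $w^W$ is independent of $t$. Its first and third components agree, as do its second and fourth. Hence $\hat w$ satisfies \ref{B1}, and so $\hat w\cdot D_t\hat w=0$ on $\{t=0\}\setminus K$. Also $S(w)=S(w^W)+S(\hat w)$, where $S(w^W)$ is constant and has no mixed $(t,y)$ entries. Hence $\hat w$ satisfies \ref{B4}. Finally,
\begin{equation}\label{outer}
\int_{\RR^n_+}D\hat w\cdot D(\zeta\hat w)=0
\end{equation}
for compactly supported Lipschitz $\zeta$. This is Green's formula if $\zeta$ vanishes near $K$. In general, cutting off $\zeta$ in the $\sigma$-neighbourhood of $K$ produces an error of at most $c|\log\sigma|\int_{\spt\zeta\cap\{t<\sigma\}}|D\hat w|$, by \eqref{loglip}. This tends to zero by \eqref{loggrad}.

Fix $z\in K$, let $r$ be the distance from $z$, and let $\Sigma_r=\RR^n_+\cap\partial B^n_r(z)$. Put
\[
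\cD(r)=\int_{\RR^n_+\cap B^n_r(z)}|D\hat w|^2,\qquad \cI(r)=\int_{\Sigma_r}|\hat w|^2,\qquad N(r)=\frac{r\cD(r)}{\cI(r)}.
\]
Radial test functions in \eqref{outer} and radial fields in \ref{B4} give, for almost every $r$,
\[
\cD=\int_{\Sigma_r}\hat w\cdot D_r\hat w,\qquad \cD'=\frac{n-2}{r}\cD+2\int_{\Sigma_r}|D_r\hat w|^2,\qquad \cI'=\frac{n-1}{r}\cI+2\cD .
\]
As $\hat w$ is analytic and not constant, $\cD$ is positive, and hence so is $\cI$. Thus
\begin{equation}\label{freq}
\frac{N'}{N}=\frac2{\cD\,\cI}\Bigl(\cI\int_{\Sigma_r}|D_r\hat w|^2-\cD^2\Bigr)\ge0,\qquad \frac{d\log(r^{1-n}\cI)}{d\log r}=2N .
\end{equation}
By \eqref{loglip}, $r^{1-n}\cI(r)\le cr^2(1+|\log r|)^2$ for \emph{all} $r>0$. A value $N(r_0)<1$ would contradict this bound as $r\to0$, and a value $N(r_0)>1$ would contradict it as $r\to\infty$. So $N\equiv1$. Equality holds in the Cauchy--Schwarz inequality in \eqref{freq}, and therefore $rD_r\hat w=\hat w$.

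Thus $\hat w$ is homogeneous of degree one about every point of $K$, including the origin. It is consequently invariant under translations by the span of $K$, which is $\{t=0\}$. So $\hat w$ is a linear function of $t$. \qed

\section{Proof of the Curvature Estimate}

Suppose that Theorem \ref{curv} is false. Then for each large $j$ there are $\tau>0$ and a function $f$ satisfying Hypotheses A$(1/j,\tau)$ for which \eqref{main} fails with $\alpha=1/j$ and $c=j$. We omit the index $j$ from $f$, $\tau$, $\rho$ and $E$. On $B^n_{5/4}\cap\{\rho>\tau\}$ define
\[
m(x)=\tfrac54-|x|,\qquad \mu=E\,(4m)^{-n-2}\rho^{1/j}+(\tau/\rho)^{1/j},\qquad M_j=\sup\frac{\rho|D^2f|}{\mu}.
\]
Then $M_j\ge j$. Also $M_j<\infty$, by Lemma \ref{first}(i) and because $\mu\ge\tau^{1/j}$. Choose $x_j$ such that
\[
\eta_j:=\rho(x_j)|D^2f(x_j)|\ge\tfrac12M_j\,\mu(x_j),
\]
and put $r_j=\rho(x_j)$. By Lemma \ref{first}(i), $\eta_j\to0$. The second term of $\mu$ gives
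\begin{equation}\label{tiny}
\tau/r_j\le\eta_j^j\le\eta_j^3 .
\end{equation}
Lemma \ref{first}(ii) shows that $E>0$. Comparing it with the first term of $\mu$ gives $(r_j/m(x_j))^{n+2}\le c/M_j\to0$. In particular $r_j\to0$, so $r_j=|x_j-z_j|$ for a nearest point $z_j\in K_f$.

We check Hypotheses $\dagger$ for $f_j=f_{z_j,r_j}$, with $\alpha_j=1/j$. Condition \ref{d1} follows from \ref{A2}. Condition \ref{d2} follows from Lemma \ref{first}(iii) and \eqref{tiny}. For \ref{d3}, note that $m\ge m(x_j)/2$ within distance $m(x_j)/2$ of $x_j$. At points of that ball with $\rho>\tau$ we therefore have
\[
\rho|D^2f|\le M_j\,\mu\le2^{n+3}\eta_j\max\{\rho/r_j,\ r_j/\rho\}^{1/j}.
\]
After rescaling, these balls exhaust $\RR^n$, and $\rho/r_j=d_j$ on bounded sets. So \ref{d3} holds.

At the unit vector $(x_j-z_j)/r_j$, however, $d_j=1$ and $|D^2f_j|=\eta_j$. This contradicts Proposition \ref{rigid}. \qed

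\section{Proofs of Main Results}

\subsection{Removing the Cut-Off Scale}

\begin{proposition}\label{all}
For each small $\delta\in(0,\delta_0]$ there is $\eps>0$ such that every minimal $f$ with $\cG(f,\psi)\le\eps$ on $B_2^n$ satisfies Hypotheses \emph{A}$(\delta,0)$.
\end{proposition}

\begin{proof}
Suppose that $f_j\to\psi$ uniformly and that \ref{A2} fails for each $f_j$ with $\tau=0$. For $z\in K_{f_j}\cap\overline{B^n_{5/3}}$ let
\[
t_j(z)=\sup\bigl(\{0\}\cup\{r\in(0,1/4]:\Delta_{f_j}(z,r)\ge\delta\}\bigr).
\]
This function is upper semicontinuous. By \eqref{sep} and the invariance of $\bC^{(0)}$ along $A$, we have $\Delta_{f_j}(z,r)\le cr^{-1}\sup\cG(f_j,\psi)$. So $t_j\to0$ uniformly.

\smallskip\noindent\textbf{Step 1.} \emph{Choosing a point.}
Take $\bar z_j\in B^n_{3/2}$ with $t_j(\bar z_j)>0$, and let $z_j$ maximize $\sqrt{t_j(z)}-|z-\bar z_j|$. Put $\theta_j=t_j(z_j)$. Then $0<\theta_j\to0$, $|z_j-\bar z_j|\to0$ and $\Delta_{f_j}(z_j,\theta_j)\ge\delta$. Maximality gives
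\[
t_j(z)\le\bigl(\sqrt{\theta_j}+|z-z_j|\bigr)^2\le2\theta_j+2|z-z_j|^2 .
\]
So for $\theta_j<R\le1/10$, the function $(f_j)_{z_j,R}$ satisfies Hypotheses A$(\delta,\tau)$ with $\tau=(2\theta_j+5R^2)/R$, and its excess $E$ is at most $c$.

Fix $\kappa\in(0,1)$ and let $\Lambda$ be large, depending on $\kappa$. Suppose that $r=|x-z_j|$ satisfies $\Lambda\theta_j\le r\le1/\Lambda$ and that $\dist(x,K_{f_j})\ge\kappa r$. Theorem \ref{curv}, applied with $R=r^{2/3}$, gives
\begin{equation}\label{drift}
r|D^2f_j(x)|\le c_\kappa\bigl(r^{\alpha/3}+(\theta_j/r)^\alpha\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The limit is a piecewise linear cone.}
A subsequence of $g_j=(f_j)_{z_j,\theta_j}$ converges to a minimal function $g$ on $\RR^n$ with
\begin{equation}\label{differ}
\sup_{B^n_1}\cG(g,\psi)\ge\delta .
\end{equation}
Since $V_{f_j}\to\bC^{(0)}$, the monotonicity formula shows that the mass ratios of $V_g$ about the origin are at most $2$. By Lemma \ref{cones}(ii) the density at the origin is at least $2$. Hence $g$ is homogeneous of degree one.

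On a thin open cone about any ray outside $K_g$, \eqref{drift} shows that $g$ is $C^{1,1}$ with $|x||D^2g(x)|\le c_\kappa|x|^{-\alpha}$ for large $|x|$. The left side is homogeneous of degree zero, so it vanishes. Thus $g$ is locally a pair of linear maps away from $K_g$.

\smallskip\noindent\textbf{Step 3.} \emph{The limit is $\psi$.}
For $\theta_j\le r\le1/8$ we have $\Delta_{f_j}(z_j,2r)\le\delta$. As $\delta$ is small, \eqref{sep} gives $\dist(z_j\pm re_1,K_{f_j})\ge r/2$. Likewise $\pm e_1\notin K_g$. Integrating \eqref{drift} along these two rays, we find that the slopes of $f_j$ at $z_j\pm\Lambda\theta_je_1$ and at $z_j\pm\Lambda^{-1}e_1$ differ by at most $c\Lambda^{-\alpha/3}$.

By Allard's theorem, these slopes converge to those of $g$ and of $\psi$ at $\pm e_1$. Letting $\Lambda\to\infty$ shows that $g=\psi$ near $\pm e_1$. The set of points near which $g=\psi$ is open. It is also relatively closed in $\{x_1\ne0\}$: at a limit point the two values are distinct, so $g$ is a pair of linear maps nearby. Hence $g=\psi$, contrary to \eqref{differ}.
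\end{proof}

\subsection{Proofs of Theorems 1, 2 and 3}
Let $V=V_f$ and $K=K_f$. By Lemma \ref{model} and Proposition \ref{all}, $f$ satisfies Hypotheses A$(\delta,0)$ for a small fixed $\delta$ once $\eps$ is small. Let $\tau\downarrow0$ in Theorem \ref{curv}. Since $E\le\cQ$, we find that $f$ is smooth on $B_1^n\setminus K$ and that
\begin{equation}\label{final}
|D^2f|\le c\,\cQ\,\rho^{\alpha-1}\qquad\text{on }B^n_1\setminus K .
\end{equation}

\smallskip\noindent\textbf{The four sheets.}
By Lemma \ref{first}(iii), $K\cap B^n_{3/2}$ lies in a Lipschitz graph $\{x_1=s(x')\}$ close to $H$. This graph divides the cylinder $\{|x_1|,|x'|<7/10\}$ into two parts $\Omega^\pm$. The function $f$ has sheets $u_1,u_2$ on $\Omega^+$ and $u_3,u_4$ on $\Omega^-$, with $u_a$ close to $p_a$.

On $B^n_{1/8}(\pm e_1/2)$, the piece of $\bC^{(0)}$ nearest to $\gr u_a$ is $\gr p_a$. Interior estimates therefore give $|u_a-p_a|+|Du_a-Dp_a|\le c\cQ$ at $\pm e_1/2$. By \eqref{final}, $|D^2u_a|\le c\cQ|x_1-s(x')|^{\alpha-1}$. Integrating along paths like those used for \eqref{loglip}, we obtain
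\begin{equation}\label{C1a}
\|u_a-p_a\|_{C^{1,\alpha}(\overline{\Omega^\pm})}\le c\,\cQ .
\end{equation}

Extend $u_1,u_2$ to functions $\bar u_1,\bar u_2$ on $\RR^n$ that satisfy the same bound. The kernel of $p_1-p_2$ is $\pi A$. Let $\Pi$ be the orthogonal projection onto its range, and choose $e$ in that range with $e\cdot(p_1-p_2)(x)=x_1$. Put
\[
\Gamma=\{(x,\bar u_1(x)):\Pi(\bar u_1-\bar u_2)(x)=0\},\qquad \Sigma=\{x:e\cdot(\bar u_1-\bar u_2)(x)=0\}.
\]
By the implicit function theorem, $\Gamma$ is the graph over $A$ of a function $\varphi$ with $\|\varphi\|_{C^{1,\alpha}}\le c\cQ$. Likewise $\Sigma$ is a graph over $H$ of $C^{1,\alpha}$ norm at most $c\cQ$. Inside the cylinder, $K\subset\Sigma$ and the points of $\gr f$ over $K$ lie in $\Gamma$. All other points of $\gr f$ over the cylinder are regular. This proves (a).

Now repeat the derivation of \eqref{C1a} in the smaller cylinder $\Omega=\{|x_1|,|x'|<2/3\}$, with $\Sigma$ as the dividing hypersurface. From here on, $\Omega^\pm$ and $u_a$ refer to this second division.

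\smallskip\noindent\textbf{Tangent cones.}
Let $z\in K\cap B^n_{1/2}$ and $Z=(z,f(z))$, and let $T$ be the tangent space to $\Sigma$ at $z$. By \eqref{C1a}, $f_{z,r}$ converges as $r\to0$ to a minimal function $\psi_z$. It equals $\{Du_1(z),Du_2(z)\}$ on one side of $T$ and $\{Du_3(z),Du_4(z)\}$ on the other. Moreover
\[
\cG\bigl(f(z+x),f(z)+\psi_z(x)\bigr)\le c\,\cQ\,|x|^{1+\alpha}\qquad(|x|\le1/8).
\]
This is Taylor's formula when $\dist(x,T)>c\cQ|x|^{1+\alpha}$. It follows for the remaining $x$ because both functions are Lipschitz. So $\bC_Z=V_{\psi_z}$ is the unique tangent cone at $Z$, and the estimate in (b) holds.

The linear maps $Du_a(z)$ are within $c\cQ$ of the $p_a$, so the two on each side are distinct. If $Du_1(z)=Du_2(z)$ on $T$, then all four agree on $T$ by continuity, and $\bC_Z\in\cC_{n-1}$. Otherwise $\psi_z$ splits into two stationary sheets near some point of $T$. These cannot be creased, so $\bC_Z$ is a pair of distinct planes. In both cases $\bC_Z\in\cC$. In particular every point over $K\cap B^n_{1/2}$ is singular. This proves (b) and Theorem 2.

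\smallskip\noindent\textbf{Completion of Theorem 1.}
Here $\dim\Gamma\le n-2$, so $\Sigma\setminus K$ is dense in $\Sigma\cap\Omega$. At its points $f$ is smooth. Since the slopes distinguish the sheets, $u_1$ and $u_3$ agree there to first order, as do $u_2$ and $u_4$. By continuity they do so on all of $\Sigma\cap\Omega$.

Each pair thus forms a $C^1$ function on $\Omega$ whose graph is minimal on both sides of $\Sigma$. The conormals cancel, so the graph is stationary, and it is smooth by Allard's theorem. These two graphs are $M_1$ and $M_2$, and they meet exactly over $K$. The difference of their slopes is close to $p_1-p_2$, so it has rank at least two. Hence $\bC_Z\in\cP_{\le n-2}$.

\smallskip\noindent\textbf{Completion of Theorem 3.}
Here $\{p_1,p_2\}\ne\{p_3,p_4\}$. For small $\eps$, \eqref{C1a} gives $\{Du_1,Du_2\}\ne\{Du_3,Du_4\}$ at every point of $\Sigma\cap\Omega$. So no $\bC_Z$ is a pair of planes, and $f$ is smooth at no point of $\Sigma\cap\Omega$. Therefore $K\cap\Omega=\Sigma\cap\Omega$. Since $\pi\Gamma=\Sigma$ in this case, the graphs $M_a$ of the $u_a$ have the common boundary $\Gamma$. By \eqref{C1a} they are $C^{1,\alpha}$ up to it. \qed

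\subsection{Proof of Theorem 4}
By Lemma \ref{compact}, the tangent cone is the graph of a homogeneous function with one or two values. In the first case we double it. Lemma \ref{cones}(i) then applies. A single plane, or a sum of half-planes with a common boundary, has a spine of dimension at least $n-1$. So the cone is a sum of two distinct planes, and the spine of such a cone is its axis. \qed

\end{document}
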